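\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.10in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Grid}{Grid}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Generating functions of monotone grid classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{monotone grid class} of a matrix with entries $0,\pm1$ consists of the
permutations whose plots can be cut into monotone cells as the matrix prescribes.
Its generating function is known to be rational when the row-column graph of the
matrix is a forest. Bevan conjectured that it is algebraic in the unicyclic case,
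and D-finite in every case. We prove the first conjecture and disprove the second.
The generating function is algebraic whenever no component of the graph has more
edges than vertices, and it can fail to be D-finite when each component has one
edge more. For the positive result we cut each cycle open into a family of
nonnesting arcs, construct a generating tree labelled by a finite state and a
count of open arcs, and apply the kernel method.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a matrix with entries in $\{0,1,-1\}$, and picture its cells in the
plane as they are printed. An \emph{$M$-gridding} of a permutation $\pi$ assigns
each point $(i,\pi_i)$ to a nonzero cell so that the following hold:
\begin{enumerate}
\item[(O)] if $p$ is to the left of $q$, then the column of $p$ is not to the right
  of that of $q$; if $p$ is below $q$, then the row of $p$ is not above that of $q$;
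\item[(S)] the points of a cell increase if its entry is $1$, and decrease if its
  entry is $-1$.
\end{enumerate}
The \emph{grid class} $\Grid(M)$ is the set of permutations having an $M$-gridding,
and we put $C_M(z)=\sum_{\pi\in\Grid(M)}z^{|\pi|}$. We refer to rows and columns
collectively as \emph{strips}. The \emph{row-column graph} $\Gamma_M$ has the strips
as vertices and the nonzero cells as edges. We call $M$ a \emph{pseudoforest matrix}
if each component of $\Gamma_M$ contains at most one cycle.

Albert, Atkinson, Bouvel, Ru\v{s}kuc and Vatter \cite{AABRV} proved that $C_M$ is
rational when $\Gamma_M$ is a forest. This fails for a single $4$-cycle: Atkinson
\cite{At} found the generating function $(1-3z)/\bigl((1-2z)\sqrt{1-4z}\bigr)$ for
the skew-merged permutations. Bevan \cite{B1} showed that the growth rate of
$\Grid(M)$ is the square of the spectral radius of $\Gamma_M$. In his thesis
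\cite{B2} he enumerated the \emph{gridded} permutations of acyclic and unicyclic
classes, and conjectured that $C_M$ itself is algebraic for unicyclic classes and
D-finite for all $M$. The obstacle is that a permutation can have many griddings.
Bevan, Brignall and Ru\v{s}kuc \cite{BBR} have since developed a structure theory
for grid classes with cycles. Finitely based classes with non-D-finite generating
functions were constructed by Garrabrant and Pak \cite{GP}, and Zinn-Justin
\cite{ZJ} recently gave two small examples, but these results do not concern grid
classes.

We settle both conjectures.

\begin{theorem}\label{thm:alg}
If $M$ is a pseudoforest matrix, then $C_M(z)$ is algebraic over $\Q(z)$. More
generally, every finite intersection or union of grid classes of pseudoforest
matrices has an algebraic generating function.
\end{theorem}

\begin{theorem}\label{thm:neg}
Let
\[
M_1=\begin{pmatrix}
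1&-1&0&-1&0&-1&0&0\\
0&0&-1&0&-1&0&-1&0\\
0&-1&0&-1&0&-1&0&0\\
0&0&-1&0&-1&0&-1&1
\end{pmatrix},\qquad
M_2=\begin{pmatrix}
-1&-1&-1&-1&0\\
0&-1&-1&-1&-1
\end{pmatrix},
\]
and $M_3=\left(\begin{smallmatrix}0&M_2\\ M_1&0\end{smallmatrix}\right)$. At least
one of $C_{M_1}$, $C_{M_2}$, $C_{M_3}$ is not D-finite.
\end{theorem}

Every component of these three graphs has exactly one more edge than it has
vertices, so the bound on the number of edges in Theorem~\ref{thm:alg} is sharp.

Our method resembles Cowan's enumeration of nonnesting permutations avoiding
$123$ \cite{Co}. There, arcs close in the order in which they open, and this gives
a rigid shape to the longest weakly decreasing prefix. Counting the closed and open
arcs of that prefix labels a generating tree, which yields to the kernel method.
Cutting a cycle of $\Gamma_M$ at one cell also produces nonnesting arcs. We
repeatedly remove the longest prefix containing no whole arc, do the same from the
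other end, and show that in what remains only the \emph{number} of open arcs
matters. Our tree grows a code one letter at a time, where Cowan's inserts a new
maximum. Selecting one gridding by means of a regular language is an idea from
\cite{AABRV}, and Braunfeld \cite{Br} has applied monadic second-order logic to
geometric grid classes.

Section~\ref{sec:prelim} translates griddings into words. We construct the
generating tree in Section~\ref{sec:tree} and deduce Theorem~\ref{thm:alg} in
Section~\ref{sec:kernel}. Section~\ref{sec:neg}, which is independent of those two
sections, proves Theorem~\ref{thm:neg}.

\section{Preliminaries}\label{sec:prelim}

Call $M$ \emph{oriented} if each column has been directed leftwards or rightwards,
and each row upwards or downwards, so that the two directions order the points of
every nonzero cell in the same way. The following reduction is known (see
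\cite{VW,BBR}); we include a proof.

\begin{lemma}\label{lem:orient}
Every grid class of a pseudoforest matrix is the grid class of an oriented
pseudoforest matrix.
\end{lemma}

\begin{proof}
Choose directions along a spanning tree of each component. This succeeds unless the
cycle of the component has an odd number of entries $-1$. In that case halve each
strip of the component, replace its entries $1$ and $-1$ by
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}-1&0\\0&-1\end{smallmatrix}\right)$, and direct the halves
away from the dividing lines. The component is replaced by a double cover, so the
graph is still a pseudoforest. The new class is contained in the old one.

Conversely, draw a gridded permutation, and in each nonzero cell of the component
draw a strictly monotone curve from corner to corner through its points. These
curves are graphs of homeomorphisms between intervals. Their composite around the
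cycle is decreasing, so it has an interior fixed point. Transport this point along
the curves to every strip of the component, and divide the strips there. A point of
the permutation lying on a dividing line can be moved slightly along its curve. This
gives a gridding by the new matrix.
\end{proof}

Let $M$ be oriented. Given an $M$-gridded permutation, read each strip $v$ in its
direction and record the cells of the points met, obtaining a word $W_v$. This is a
bijection from gridded permutations to \emph{arrays}: families $(W_v)$ in which
$W_v$ is a word in the edges at $v$, and each edge occurs equally often in its two
words. The $j$th occurrences of an edge in its two words represent the same point.

For any matrix $N$, we regard an $N$-gridding of the underlying permutation as a
colouring of the points of the array by cells of $N$. The \emph{profile} of a
colouring records, for each $v$, the set of subsequences of length at most $2$ of
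the coloured word $W_v$.

An $M$-gridding of $\pi$ is determined by the vector listing the number of points
in the first $i$ columns and in the first $j$ rows, for all $i$ and $j$. An array is
\emph{canonical} if its own gridding has the lexicographically least vector. Thus
$C_M$ counts canonical arrays.

\begin{lemma}\label{lem:profile}
The profile of a colouring determines whether it is an $N$-gridding. When $N=M$, it
also determines whether that gridding has a smaller vector than the array's own.
\end{lemma}

\begin{proof}
Conditions (O) and (S) concern pairs of points. The relative position of two points
is determined by their cells and, if they share a strip, by their order in its
word. For the second claim, the sets of points that two griddings place in the
first $i$ columns are nested. Which set is larger can therefore be read from the
pairs (cell, colour) that occur. The same holds for rows.
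\end{proof}

\begin{lemma}[Merging]\label{lem:merge}
Give each vertex $v$ of a finite forest a finite alphabet $\Sigma_v$. Suppose that
adjacent vertices share exactly one letter and that other pairs share none. Let
$W_v\in\Sigma_v^*$ be words in which each shared letter occurs equally often in its
two words. Then some word has restriction $W_v$ to $\Sigma_v$ for every $v$. The
lexicographically least such words, called \emph{merged words}, form a regular
language.
\end{lemma}

\begin{proof}
Existence follows by adding one leaf at a time. Two words have the same
restrictions exactly when they differ by interchanging adjacent letters that have
no alphabet in common \cite{DR}. The least representatives of such commutation
classes form a regular language \cite{AK}.
\end{proof}

A property of words, or a relation between positions of a word, is
\emph{definable} if it is expressed by a formula of monadic second-order logic.
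Such a formula may use the order of positions, their letters, and quantifiers over
positions and sets of positions. By B\"uchi's theorem \cite{Bu}, definability is
equivalent to recognition by a finite automaton, with the positions in question
marked. Definitions can be composed, even when a position stands for two objects,
and they can quantify over colourings with a fixed finite set of colours.

We write a labelled plane tree as an opening bracket, then the words of its
subtrees, then a closing bracket bearing the label of the root. Labels thus appear
in postorder. For trees of bounded depth these words form a regular language, in
which the parent relation is definable.

\section{A generating tree}\label{sec:tree}

Fix an oriented pseudoforest matrix $M$ and a finite set $\mathcal N$ of
pseudoforest matrices containing $M$. Let $d$ bound the number of strips of each of
them, and hence also the number of nonzero cells. Put
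\[
 K=2d^2,\qquad s=d+1,\qquad t=2s+1,\qquad L=18t+2 .
\]

\subsection{Opening a cycle}

Consider a component of $\Gamma_M$ with a cycle $v_1,\dots,v_m$. Let $e_k$ join
$v_k$ to $v_{k+1}$ for $1\le k<m$. The remaining edge of the cycle is written
$e_0=U$ in $W_{v_1}$ and $e_m=D$ in $W_{v_m}$. If it holds $n$ points, we number
them $1,\dots,n$ in order and denote the occurrences of point $j$ by $U_j$ and $D_j$.

Deleting the edges of the cycle leaves a tree at each $v_k$. The points in the
cells of that tree are \emph{branch points}; let $\omega_k$ be their merged word.
Replace each branch point in $W_{v_k}$ by a \emph{placeholder} $\bullet_k$, and call
the resulting $m$ words the \emph{skeleton}. The array on this component is
equivalent to the skeleton together with $\omega_1,\dots,\omega_m$. The only
constraint between them is that $\omega_k$ has as many letters incident with $v_k$
as there are placeholders $\bullet_k$.

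Append a dummy letter $e_1$ to the first word of the skeleton, and dummy letters
$e_{k-1}e_k$ to the $k$th word for $k\ge2$. The last of these is $D_{n+1}$. In the
$k$th word, let the \emph{parent} of each $e_{k-1}$ or $\bullet_k$ be the next
$e_k$. Identify the two occurrences of each point of $e_1,\dots,e_{m-1}$. We obtain
plane trees $B_1,\dots,B_{n+1}$ of depth at most $m$, with roots
$D_1,\dots,D_{n+1}$, in which every $U$ and every placeholder is a leaf.

The words of the skeleton are recovered by restricting the postorder listing of
$B_1,\dots,B_{n+1}$. A sequence of $n+1$ trees with these parent and child labels
arises precisely when it has $n$ leaves $U$ and its listing ends in $e_1\cdots e_m$.

\begin{definition}
For $j\le n$ let $f(j)$ be the index of the tree containing $U_j$, and put
$f(n+1)=n+1$. An index is \emph{core} if it lies in the image of $f^t$. The
\emph{link} of $j\le n$ is the closed interval with endpoints $j$ and $f(j)$.
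\end{definition}

The map $f$ is weakly increasing and sends core indices to core indices. By
monotonicity, no link lies in the interior of another. Consequently
\begin{equation}\label{eq:span}
 \text{the interval between $j$ and $f^r(j)$ meets at most $2r$ pairwise disjoint links}
\end{equation}
for $r\ge1$. If $i\le n$ is core, then $B_i$ contains a $U$, and hence every letter
$e_0,\dots,e_m$.

For each noncore $j$, \emph{graft} $B_j$ onto $B_{f(j)}$ by identifying $D_j$ with
$U_j$. Give graft nodes and dummy nodes labels of their own. One tree remains for
each core index. The \emph{core word} $\Omega$ is the concatenation of the words of
these trees, in increasing order of index.

\begin{lemma}\label{lem:core}
The map from skeletons to core words is a bijection onto the words of a regular
language that contain equally many letters $U$ and $D$.
\end{lemma}

\begin{proof}
Perform the grafting in $t$ rounds. In each round, graft every tree other than the
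last that has no leaf $U$; the $j$th tree goes to the $j$th $U$. The indices
surviving $r$ rounds form the image of $f^r$.

Let the \emph{rank} of a tree be the largest number of graft nodes on a path below
its root. We claim that $r$ rounds give a bijection onto the sequences of trees of
the above local form such that:
\begin{enumerate}
\item[(i)] all ranks are at most $r$, and no $U$ lies below a graft node;
\item[(ii)] each tree but the last contains a $U$ or has rank $r$;
\item[(iii)] there is one more tree than there are leaves $U$.
\end{enumerate}
This holds for $r=0$. The trees grafted in round $r+1$ have rank $r$, so the round
produces a sequence satisfying (i)--(iii) for $r+1$. To invert it on any such
sequence, detach the grafted subtrees of rank $r$ and restore their leaves $U$. Put
the subtree taken from the $j$th $U$ in the $j$th place, and fill the other places
with the remaining trees in order. This proves the claim. For $r=t$ the trees have
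bounded depth, and all conditions other than (iii) are regular.
\end{proof}

The $r$th $U$ and the $r$th $D$ of $\Omega$ represent the same point, and we join
them by an \emph{arc}. These arcs are nonnesting.

\subsection{Rigidity}

The link of $j$ crosses a half-integer $x$ \emph{leftwards} if $f(j)<x<j$, and
\emph{rightwards} if $j<x<f(j)$. Call an interval $[a,b]$ of indices \emph{crowded}
if, for one of the two directions, every half-integer in it is crossed in that
direction by the links of more than $K$ core indices.

\begin{lemma}\label{lem:rigid}
Let $[a,b]$ be crowded, and let $\alpha<\beta$ be core indices such that $\alpha$,
$\beta$, $f^s(\alpha)$ and $f^s(\beta)$ lie strictly between $a$ and $b$. Let
$\gamma$ be an $N$-gridding, where $N\in\mathcal N$. Then for each $0\le k\le m$,
all nodes $e_k$ in $B_\alpha,\dots,B_\beta$ have the same colour under $\gamma$.
The colours for $k=0$ and $k=m$ coincide.
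\end{lemma}

\begin{proof}
Since core trees contain every $e_k$, it suffices to prove the conclusion for
$B_i,\dots,B_{i'}$, where $i<i'$ are consecutive core indices in $[\alpha,\beta]$.

\emph{Disjoint chains.} Suppose that the direction is leftwards; in the other case
this paragraph applies with the order of the indices reversed. For $a<y<b$, some
$j\ge y$ has $f(j)<y$, so $f(y)<y$. Take $y=f^s(i)$. There are more than $K$ core
indices $c_0$ with $f(c_0)<y\le c_0$. Extend each to a \emph{chain}
$c_0,c_1,\dots,c_t$ with $f(c_r)=c_{r-1}$. Monotonicity gives
$c_0<c_1<\dots<c_t\le n$. The chains are disjoint, because $c_0$ is the last iterate
of $c_r$ that is at least $y$. Since $f(i')$ is core and less than $i'$, it is at
most $i$. Therefore
\[
 f^s(c_{s-1})=f(c_0)<f^s(i),\qquad
 f^{s+2}(i')\le f(y)<c_0=f^{s+2}(c_{s+2}).
\]
So $c_{s-1}<i$ and $c_{s+2}>i'$. Each chain thus has at least $s$ terms on either
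side of $[i,i']$.

\emph{Bad nodes.} Call a nondummy node $q$ with letter $e_k$ \emph{good} if, for
each child $p$ with letter $e_{k-1}$, the cells $\gamma(p)$ and $\gamma(q)$ are
distinct and share a strip parallel to $v_k$. Otherwise call it \emph{bad}, and
choose a child $p$ witnessing this. For fixed $k$, the factors of $W_{v_k}$ running
from $p$ to $q$ are disjoint. By (O), the strip of $N$ parallel to $v_k$ varies
monotonically along $W_{v_k}$, so it changes within at most $d$ of these factors.

Next, two such pairs $p,q$ and $p',q'$, in this order, cannot have all four points
of one colour. Indeed, $q$ lies between $p$ and $p'$ in one coordinate but not in
the other, which would violate (S). So $\gamma(p)=\gamma(q)$ for at most $d$ pairs.
In total there are at most $2dm\le K$ bad nodes. We may therefore fix a chain whose
trees contain no bad node.

\emph{Closed walks.} For consecutive terms $j,f(j)$ of this chain, let
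$U_j=p_0,p_1,\dots,p_m=D_{f(j)}$ be the path to the root of $B_{f(j)}$. Consecutive
cells among $\gamma(p_0),\dots,\gamma(p_m)$ are distinct, and they share alternately
a row and a column. They form a nonbacktracking walk in $\Gamma_N$. The walks for
successive steps of the chain join up, so all of them lie in one component of
$\Gamma_N$.

By (O), the colour classes within any cell of the array are intervals, and there
are at most $d$ of them. As $s=d+1$, on each side of $[i,i']$ the chain has
consecutive terms $j,f(j)$ whose points have the same colour. For such a pair the
walk is closed and has no backtracking, even cyclically. It therefore winds $m/|Z|$
times around the unique cycle $Z$ of the component.

Let $\varphi(v_k)$ be the strip shared by $\gamma(p_{k-1})$ and $\gamma(p_k)$. By
(O), $\varphi$ weakly preserves the order of columns and the order of rows. It takes
each vertex of $Z$ as a value exactly $m/|Z|$ times. These properties determine
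$\varphi$, so the two closed walks have the same cell $\gamma(p_k)$ for every $k$.
Each node $e_k$ of $B_i,\dots,B_{i'}$ lies between the two nodes $p_k$, and so has
this colour. Finally, $\gamma(p_0)=\gamma(p_m)$.
\end{proof}

\subsection{The code of a skeleton}

The \emph{height} of a prefix of $\Omega$ is its number of letters $U$ minus its
number of letters $D$. Cut $\Omega$ wherever the height lies in $[-K,K]$. Each
resulting \emph{piece} is a single letter or an \emph{excursion}. An excursion starts
and ends at height $K$ and is higher in between, or starts and ends at $-K$ and is
lower in between. In the first case call $U$ an \emph{opener} and $D$ a
\emph{closer}, and in the second case reverse the names.

A letter $U$ or $D$ is \emph{outer} if its partner lies in another piece, and
\emph{inner} otherwise. The outer letters of an excursion are its first $K$ closers
and last $K$ openers, or all of them if there are fewer.

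Call a factor \emph{arc-free} if it contains no whole arc. For an excursion $E$, let
$S_1$ be its longest arc-free prefix, $S_2$ the longest arc-free prefix of the rest,
and so on. Each \emph{segment} $S_r$ with $r\ge2$ begins by closing an arc opened in
$S_{r-1}$. Since arcs do not nest, every inner arc joins consecutive segments, and
all outer closers lie in $S_1$. Define $S_1',S_2',\dots$ in the same way from the
right. Call $E$ \emph{long} if
\[
 E=S_1\cdots S_L\;Q\;S_L'\cdots S_1'\qquad\text{with $Q$ nonempty,}
\]
and \emph{short} otherwise. A short excursion is a product of at most $2L$ arc-free
factors, so the greedy factorization has at most $2L$ segments.

A sequence of segments is a family of words on a path, in which the inner openers
of each segment are shared with the inner closers of the next. After tagging letters
with their segment numbers, we can apply Lemma~\ref{lem:merge} to it.

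\begin{definition}
The \emph{code} of the skeleton is obtained from $\Omega$ as follows.
\begin{enumerate}
\item Mark the outer letters. Tag each piece with its initial height and its kind
  (letter, short or long), and follow it by a separator $\#$.
\item In each long excursion, give sign $+1$ to the openers of $Q$ and to all but
  the first $K+1$ openers of $S_L$. Give sign $-1$ to the closers of $Q$ and to all
  but the last $K+1$ closers of $S'_L$. All other letters have sign $0$.
\item Replace each short excursion by the merged word of its segments. In each long
  excursion, do the same to $S_1\cdots S_L$ and to $S_L'\cdots S_1'$.
\end{enumerate}
An arc is \emph{invisible} if it opens in the factor $S_LQ$ of a long excursion, and
\emph{visible} otherwise. A signed word is \emph{legal} if the partial sums of its
signs are nonnegative and vanish at every $\#$.
\end{definition}

An invisible arc closes in the factor $QS'_L$ of the same excursion.

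\begin{lemma}\label{lem:code}
A skeleton is determined by its code. The word $\Omega$ and its visible arcs are
definable in the code, and the codes are exactly the legal words of a regular
language.
\end{lemma}

\begin{proof}
Each letter of the code represents at most two letters of $\Omega$. Their order in
$\Omega$ is given by piece, then by segment, then by position in the code. So
$\Omega$ is definable, and Lemma~\ref{lem:core} recovers the skeleton. A visible
inner arc is a single letter of a merged word. The outer letters alone form a word
with heights in $[-2K,2K]$, whose $r$th $U$ is matched to its $r$th $D$. A finite
automaton can follow this matching.

Now let an arbitrary word be given. The following requirements are definable:
\begin{enumerate}
\item[(i)] it has the prescribed format, with merged words where required, and with
  tags, marks and signs placed as above; the height tags are consistent, beginning
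  and ending at $0$;
\item[(ii)] each excursion has equally many outer openers and outer closers, and
  the only inner letters not shared between segments are the openers of $S_LQ$ and
  the closers of $QS'_L$ in long excursions; these have all outer closers in $S_1$
  and all outer openers in $S_1'$;
\item[(iii)] each $S_r$ with $r\ge2$ begins with an inner closer, each $S'_r$ with
  $r\ge2$ ends with an inner opener, and each $Q$ does both;
\item[(iv)] the absolute height exceeds $K$ at every interior gap of an excursion,
  except possibly at gaps strictly inside $Q$;
\item[(v)] the decoded word lies in the regular language of Lemma~\ref{lem:core}.
\end{enumerate}
For (iv), the absolute height is the number of arcs over the gap. An unshared letter
counts as an arc leaving its merged factor, and the outer arcs contribute a bounded,
definable number.

Every code satisfies these conditions. Conversely, suppose they hold. The absolute
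height at the start of $Q$ is the number of openers of $S_L$, so along $Q$ the
partial sum of signs is the absolute height minus $K+1$. Legality therefore says
precisely that each long excursion stays beyond $\pm K$ along $Q$ and returns to its
initial height. The shared letters pair inner openers with inner closers in order,
so they are true arcs. By (iii) the segments are the greedy ones. The word is thus
the code of the core word that it decodes to.
\end{proof}

\subsection{The code of an array}

Represent each index $i$ by the root of $B_i$. In the code we can pass from $i$ to
$U_i$, and so to $f(i)$, unless $i$ is core and its arc is invisible. Call $i$
\emph{hidden} in a long excursion if one of $i,f(i),\dots,f^t(i)$ has an invisible
arc in that excursion.

\begin{lemma}\label{lem:zone}
Each long excursion has definable core indices $\alpha<\beta$ that satisfy the
hypothesis of Lemma~\ref{lem:rigid}. The open interval $(\alpha,\beta)$ contains all
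indices hidden in the excursion and the links of all its invisible arcs. The
intervals $[\alpha,\beta]$ of different excursions are disjoint.
\end{lemma}

\begin{proof}
Take the arcs closed by the first letters of $S_3,S_6,\dots,S_{18t}$, and let
$I_1,\dots,I_{6t}$ be their links. Each of $S_2,\dots,S_L$ contains an opener and a
closer, and hence a letter $D$, which ends a tree of $\Omega$. A whole segment
separates any two chosen arcs, so $I_1<\dots<I_{6t}$ are disjoint. Symmetrically we
obtain $I'_{6t}<\dots<I'_1$. The segments $S_{L-1}$ and $S'_{L-1}$ ensure that the
links of the invisible arcs lie strictly between $I_{6t}$ and $I'_{6t}$. Put
\[
 a=\min I_1,\qquad \alpha=\min I_{4t},\qquad \beta=\max I'_{4t},\qquad b=\max I'_1 .
\]
These are core indices, and they are definable because the chosen arcs are visible.

For a half-integer $x\in[a,b]$, the last tree of $\Omega$ with index below $x$ ends
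strictly inside the excursion. The height there is the number of core links
crossing $x$ leftwards minus the number crossing it rightwards. Hence $[a,b]$ is
crowded.

By \eqref{eq:span} and $4t>2s$, both $f^s(\alpha)$ and $f^s(\beta)$ lie in $(a,b)$.
If a hidden index were at most $\alpha$, then at most $t$ steps of its orbit would
meet the $2t+1$ links $I_{4t},\dots,I_{6t}$, contrary to \eqref{eq:span}. The same
argument applies to $\beta$. Finally, the trees of $\Omega$ with indices in
$[\alpha,\beta]$ lie wholly inside the excursion, which gives disjointness.
\end{proof}

Call the intervals $(\alpha,\beta)$ \emph{zones}. The \emph{modified order} on
indices is the usual order, except that within each zone the indices are ordered by
the positions of their roots in the code.

\begin{lemma}\label{lem:order}
The zones and the modified order are definable in the code.
\end{lemma}

\begin{proof}
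Two indices $i,i'$ that are not hidden can be compared in the usual order as
follows. If both are core, or one is $n+1$, read the answer from $\Omega$. Otherwise
locate $U_i$ and $U_{i'}$. If these lie in the same tree $B_j$, compare them there.
If not, replace $i,i'$ by $f(i),f(i')$, which are in the same order. After at most
$t$ replacements both indices are core, so this comparison is definable.

Following at most $t$ steps of an orbit also detects whether an index is hidden, and
in which excursion. A zone consists of the indices hidden in its excursion and the
nonhidden indices between $\alpha$ and $\beta$, which are themselves not hidden. So
zones are definable. To compare an index in a zone with one outside it, replace the
former by the endpoints of its zone.
\end{proof}

List the trees $B_i$ in the modified order, each in postorder. This orders the
placeholders. Split $\omega_k$ after each letter incident with $v_k$, and insert its
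$r$th factor into the code just after the $r$th placeholder $\bullet_k$ in this
order. Append the final, unused factor of each $\omega_k$ at the end. Do this for
every component with a cycle, encode each tree component by its merged word, and
concatenate the results in a fixed order, each followed by $\#$. The added letters
have sign $0$. This is the \emph{code of the array}.

The modified order depends only on the skeleton, so the code determines the array.
By Lemma~\ref{lem:order}, each $\omega_k$ is definable in it. Lemmas~\ref{lem:merge}
and~\ref{lem:code} now show that the codes of arrays are the legal words of a regular
language.

\begin{proposition}\label{prop:def}
For $N\in\mathcal N$, the property that an array has an $N$-gridding with a given
profile is definable in its code.
\end{proposition}

\begin{proof}
Colour the letters of the words $W_v$ by cells of $N$. Call such a colouring
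\emph{tame} if:
\begin{enumerate}
\item[(i)] the two occurrences of each point have the same colour, except possibly
  for points with invisible arcs;
\item[(ii)] the conclusion of Lemma~\ref{lem:rigid} holds for $B_\alpha,\dots,B_\beta$,
  for every zone $(\alpha,\beta)$.
\end{enumerate}
Tameness is definable. By (ii) and Lemma~\ref{lem:zone}, the exception in (i) never
occurs, so a tame colouring is a colouring of points. By Lemmas~\ref{lem:rigid}
and~\ref{lem:zone}, every $N$-gridding is tame.

For a strip $v=v_k$ on a cycle, form $\widetilde W_v$ by listing its skeleton letters
in the modified order and replacing the $r$th placeholder by the $r$th branch point
of the strip. For other strips put $\widetilde W_v=W_v$. All the words
$\widetilde W_v$ are definable.

We claim that under a tame colouring, $W_v$ and $\widetilde W_v$ have the same
coloured subsequences of length at most $2$. The words differ by a rearrangement of
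the factor contributed by each zone, and branch points keep their relative order.
So we need only consider two letters in one such factor, of which at least one is
$e_{k-1}$ or $e_k$. That letter also occurs, with the same colour, in $B_\alpha$ and
in $B_\beta$. Hence the pair occurs in both orders in both words, proving the claim.

We can therefore quantify over tame colourings and read their profiles from the
words $\widetilde W_v$. Lemma~\ref{lem:profile} completes the proof.
\end{proof}

\subsection{The succession rule}

Let $\mathcal C=\bigcap_{N\in\mathcal N}\Grid(N)$. In a code, give weight $1$ to one
letter for each point of the array, using the letter that represents $U_j$ for point
$j$ of an opened cell. Give all other letters weight $0$.

\begin{theorem}\label{thm:succ}
There is a deterministic finite automaton with the following property. Form the
generating tree with root $(q_0,0)$, where $q_0$ is the initial state, and rule
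\[
 (q,h)\longrightarrow\bigl(q\cdot a,\ h+\operatorname{sign}(a)\bigr)
 \qquad\text{for each letter $a$},
\]
omitting letters of sign $-1$ when $h=0$, and omitting $\#$ when $h>0$. Then the
permutations of length $n$ in $\mathcal C$ are in bijection with the nodes of total
weight $n$ labelled $(q,0)$ with $q$ accepting.
\end{theorem}

\begin{proof}
Permutations in $\mathcal C$ correspond to canonical arrays that have an $N$-gridding
for each $N\in\mathcal N$. By Lemma~\ref{lem:profile} and
Proposition~\ref{prop:def}, their codes are the legal words of a regular language.
Take an automaton for this language. The rule generates every legal word exactly
once, and each code ends with $h=0$.
\end{proof}

\section{The kernel method}\label{sec:kernel}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By Lemma~\ref{lem:orient} and inclusion--exclusion, it suffices to treat the class
$\mathcal C$ of Theorem~\ref{thm:succ}. Let $x$ mark letters and $z$ mark weight. Let
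$T_+$, $T_-$, $T_\#$ and $T_0$ be the weighted transition matrices of the automaton
for letters of sign $+1$, letters of sign $-1$, the separator, and all other
letters. Their entries lie in $x\Q[z]$. Let the row vector $F_h$ count the nodes
labelled $(q,h)$ by state, and let $\iota$ be the indicator vector of $q_0$. With
$F_{-1}=0$, the succession rule gives
\begin{equation}\label{eq:rec}
 F_h=[h=0]\,(\iota+F_0T_\#)+F_{h-1}T_++F_hT_0+F_{h+1}T_- \qquad(h\ge0).
\end{equation}
The kernel of this system is $I-uT_+-T_0-u^{-1}T_-$, where $u$ marks $h$. We cancel
it with the unique matrix $Y$ over $x\Q[z][[x]]$ satisfying
\begin{equation}\label{eq:root}
 Y=T_-+T_0Y+T_+Y^2 .
\end{equation}
Multiply \eqref{eq:rec} on the right by $Y^h$ and sum over $h$; the sums converge
formally in $x$. For $h\ge1$, the terms containing $F_h$ on the right add up to
$F_h(T_+Y^2+T_0Y+T_-)Y^{h-1}=F_hY^h$, and they cancel against the left side. What
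remains is
\[
 F_0=\iota\,\bigl(I-T_\#-T_0-T_+Y\bigr)^{-1}.
\]

The Jacobian of the polynomial system \eqref{eq:root} is the identity at $x=0$, so
the entries of $Y$ are algebraic over $\Q(x,z)$. Hence so is the sum $\Phi(x,z)$ of
the accepting entries of $F_0$. There are finitely many accepted codes of each
weight, so $\Phi\in\Q[x][[z]]$, and $\Phi(1,z)$ is the generating function of
$\mathcal C$. Choose a polynomial annihilating $\Phi$ that is not divisible by
$x-1$. Setting $x=1$ in it shows that $\Phi(1,z)$ is algebraic.
\end{proof}

\section{Two independent cycles}\label{sec:neg}

Put $\mathcal C_i=\Grid(M_i)$ and $\Delta=C_{M_1}C_{M_2}-C_{M_3}$. Write $\eps=1-6z$,
and let $\asymp$ denote equality up to positive constant factors. We will show that
\begin{equation}\label{eq:goal}
 \Delta(z)\asymp\frac1{\eps^2\log(1/\eps)}\qquad\text{as } z\uparrow\tfrac16,
\end{equation}
and that this behaviour rules out D-finiteness.

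\subsection{Reduction to an intersection}

The direct sum $\lambda\oplus\mu$ places $\mu$ above and to the right of $\lambda$.
Thus $\mathcal C_3=\{\lambda\oplus\mu:\lambda\in\mathcal C_1,\ \mu\in\mathcal C_2\}$.
Let $J(z)$ count the nonempty sum-indecomposable permutations in
$\mathcal C_1\cap\mathcal C_2$.

\begin{lemma}\label{lem:sum}
We have $\Delta(z)\asymp J(z)$ for $0<z<1/6$.
\end{lemma}

\begin{proof}
Write $\pi=\sigma_1\oplus\dots\oplus\sigma_k$ with indecomposable summands. The
indices $i\in[0,k]$ for which $\sigma_1\oplus\dots\oplus\sigma_i\in\mathcal C_1$ and
$\sigma_{i+1}\oplus\dots\oplus\sigma_k\in\mathcal C_2$ form an interval. It is nonempty
exactly when $\pi\in\mathcal C_3$. So $\Delta$ counts pairs of consecutive indices in
these intervals. Equivalently, it counts by total length the triples
$(\lambda,\sigma,\mu)$ with $\sigma$ indecomposable,
$\lambda\oplus\sigma\in\mathcal C_1$ and $\sigma\oplus\mu\in\mathcal C_2$. Hence,
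coefficientwise,
\[
 J\le\Delta\le J\cdot\sum_{\lambda\oplus1\in\mathcal C_1}z^{|\lambda|}
 \cdot\sum_{1\oplus\mu\in\mathcal C_2}z^{|\mu|}.
\]
It remains to show that both sums converge at $z=1/6$.

Let $M_2^+$ be $M_2$ with its top left and bottom right entries changed to $1$.
Merging strips of $M_1$ in pairs shows that $\mathcal C_1\subseteq\Grid(M_2^+)$. In an
$M_2^+$-gridding of $\lambda\oplus1$, if the last point is in the bottom row then so
is all of $\lambda$. Otherwise $\lambda$ uses neither the fifth column nor the fourth
cell of the top row. Thus $\lambda$ is gridded by a matrix whose support is
$(1\ 1\ 1\ 1)$ or $\left(\begin{smallmatrix}1&1&1&0\\0&1&1&1\end{smallmatrix}\right)$.
The squared spectral radii of the two graphs are $4$ and $5$. By Bevan's growth rate
theorem \cite{B1}, the first sum converges for $z<1/5$. The same argument, rotated by
a half turn, applies to the second.
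\end{proof}

\subsection{Counting arrays}

Read rows downwards and columns rightwards. Name the top cells of the three middle
columns of $M_2^+$ by $a_1,a_2,a_3$ and the bottom cells by $b_1,b_2,b_3$. A
\emph{plain array} is an array on these six cells. A \emph{marked array} may also
have \emph{red} letters in its top word and \emph{blue} letters in its bottom word.
It represents an $M_2^+$-gridded permutation, whose red and blue points fill the two
increasing cells. We multiply arrays by concatenating corresponding words. By the
form of $M_1$, the class $\mathcal C_1$ consists of the permutations of the products
$XX'$ in which $X$ has no blue letter and $X'$ has no red letter.

Call an array without blue letters \emph{admissible} if it has at most four red
letters, and each of them except the last lies in the longest prefix of the top word
having no subsequence $a_3a_2a_1$. Let $A(z)$ count plain arrays, $R(z)$ count arrays
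with one red and no blue letter, and $R^*(z)$ count admissible arrays, all by number
of points.

\begin{lemma}\label{lem:est}
As $z\uparrow1/6$, we have $A\asymp\log(1/\eps)$ and $R\asymp R^*\asymp1/\eps$.
\end{lemma}

\begin{proof}
Let $(n_{ij})$ be a $2\times3$ table of cell sizes with total $n$, row sums $r_i$ and
column sums $c_j$. The five words can be chosen independently, so the number of plain
arrays with this table is
\[
 \frac{\prod r_i!\prod c_j!}{\prod (n_{ij}!)^2}=6^nPH,\qquad
 P=\frac{n!}{6^n\prod n_{ij}!},\qquad H=\frac{\prod r_i!\prod c_j!}{n!\prod n_{ij}!}.
\]
Here $P$ is the uniform multinomial distribution. Also $H\le1$, since it is the
probability of the table given its margins. Call a table \emph{balanced} if all
$n_{ij}\ge n/12$. Unbalanced tables have exponentially small probability under $P$,
so they account for $O(\theta^n6^n)$ arrays, for some $\theta<1$.

For balanced tables, Stirling's formula gives $H\asymp n^{-1}e^{-n\mathcal I}$, where
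\[
 \mathcal I=\sum_{i,j}\frac{n_{ij}}n\log\frac{n\,n_{ij}}{r_ic_j}\ge0 .
\]
As a function of the proportions $n_{ij}/n$, the quantity $\mathcal I$ is smooth near
the uniform table and attains its minimum $0$ there. So $n\mathcal I=O(1)$ when every
$n_{ij}$ is within $\sqrt n$ of $n/6$, an event whose probability is bounded away from
$0$. The number of plain arrays of size $n$ is therefore $\asymp6^n/n$, which gives
the estimate for $A$. An array with a balanced table has between $n/4$ and $n+1$
places for a red letter, so $R\asymp1/\eps$.

Clearly $R\le R^*$. For a plain array, let $\ell$ be the length of the longest prefix
of the top word having no subsequence $a_3a_2a_1$. There are at most
$5(n+1)(\ell+1)^3$ admissible ways to add red letters. Given a balanced table, the top
word is a uniformly random arrangement of its letters. Each of its first
$\lfloor n/100\rfloor$ disjoint triples equals $a_3a_2a_1$ with probability at least
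$24^{-3}$, conditionally on the earlier triples. Since $\ell\le n$, the mean of
$(\ell+1)^3$ is bounded uniformly. Plain arrays of size $n$ thus give rise to
$O(6^n)$ admissible arrays, and $R^*=O(1/\eps)$.
\end{proof}

\begin{proposition}\label{prop:J}
For $0<z<1/6$, we have $z^4R^2/A\le J\le(R^*)^2/A$.
\end{proposition}

\begin{proof}
Let $X$ have no blue letter. Given two left factors of $X$, taking the shorter prefix
in each word gives another left factor. So $X$ has a least left factor $Y$ containing
all its red letters. Call $Y$ \emph{reduced}. Then $(Y,Z)\mapsto YZ$ is a bijection
from pairs consisting of a reduced array and a plain array to arrays without blue
letters. The number of red letters and admissibility depend only on $Y$. Hence
reduced arrays with one red letter are counted by $R/A$, and reduced admissible
arrays by $R^*/A$.

\emph{Upper bound.} Every permutation in $\mathcal C_2$ avoids $12345$. Indeed, an
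increasing subsequence uses each cell of $M_2$ at most once and moves weakly up and
to the right, so it visits at most four cells. Let $XX'$ represent a permutation in
$\mathcal C_1\cap\mathcal C_2$, with $X$ and $X'$ as above. The red points increase,
so there are at most four. If a red letter other than the last were preceded by
$a_3a_2a_1$, then the last red point, this red point, and those three points would
form $12345$. So $X$ is admissible.

Symmetrically, the half turn of $X'$ is admissible. This condition concerns only the
blue letters and the letters after them, so it is preserved by multiplying on the
left by a plain array. Now $XX'=Y(ZX')$, where the possible factors $Y$ are counted
by $R^*/A$ and the possible factors $ZX'$ by $R^*$.

\emph{Lower bound.} Let $Z_0$ be the plain array with top word $a_1a_2a_3$, bottom
word $b_1$, and column words $a_1b_1$, $a_2$, $a_3$. Consider the products $Z_0YX'$,
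where $Y$ is reduced with one red letter, and $X'$ has one blue and no red letter.
These arrays are distinct and are counted by $z^4(R/A)R$. Their permutations lie in
$\mathcal C_1$. They also lie in $\mathcal C_2$, since each of the two corner cells
holds a single point.

The permutation determines the array. Its first entry is red and its last is blue.
Its three largest entries begin the three middle columns, and its third entry is the
highest point of the bottom row. Finally, the second entry is the maximum and the
first entry exceeds the third, so the permutation is sum-indecomposable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Lemmas~\ref{lem:sum} and~\ref{lem:est} and Proposition~\ref{prop:J} give
\eqref{eq:goal}. Suppose that all three generating functions were D-finite. Then
$\Delta$ would be D-finite too. It has integer coefficients and a positive radius of
convergence, so it would be a $G$-function.

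By the theorem of Andr\'e, Chudnovsky and Katz, the minimal differential equation of
a $G$-function has only regular singularities, with rational exponents (see
\cite[\S3]{An}, and \cite{BRS} for its use in enumeration). For small $\eps>0$,
$\Delta$ would then be a finite sum of terms $\eps^r(\log\eps)^kg(\eps)$, with
$r\in\Q$, $k$ a nonnegative integer, and $g$ analytic at $0$. Hence
$\Delta\sim c\,\eps^r\log^k(1/\eps)$ for some $c\ne0$, $r\in\Q$ and $k\ge0$. This
contradicts \eqref{eq:goal}.
\end{proof}

\begin{remark}
The argument does not determine which of the three series fails to be D-finite. We
expect that $C_{M_1}$ does, because the division by $A$ comes from its two
interleaved components, but we have not proved this. We also do not know whether
every $C_M$ satisfies an algebraic differential equation.
\end{remark}

\section*{Acknowledgements}

The two conjectures are due to Bevan \cite{B2}.
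This paper was written by an AI system. No step relies on a computer
calculation, and no computational checks were run.

\begin{thebibliography}{99}

\bibitem{AABRV} M.~H. Albert, M.~D. Atkinson, M. Bouvel, N. Ru\v{s}kuc and V. Vatter,
\emph{Geometric grid classes of permutations}, Trans. Amer. Math. Soc. \textbf{365}
(2013), 5859--5881.

\bibitem{An} Y. Andr\'e, \emph{S\'eries Gevrey de type arithm\'etique, I}, Ann. of
Math. \textbf{151} (2000), 705--740.

\bibitem{AK} A.~V. Anisimov and D.~E. Knuth, \emph{Inhomogeneous sorting}, Internat.
J. Comput. Inform. Sci. \textbf{8} (1979), 255--260.

\bibitem{At} M.~D. Atkinson, \emph{Permutations which are the union of an increasing
and a decreasing subsequence}, Electron. J. Combin. \textbf{5} (1998), R6.

\bibitem{B1} D. Bevan, \emph{Growth rates of permutation grid classes, tours on
graphs, and the spectral radius}, Trans. Amer. Math. Soc. \textbf{367} (2015),
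5863--5889.

\bibitem{B2} D. Bevan, \emph{On the growth of permutation classes}, Ph.D. thesis, The
Open University, 2015, arXiv:1506.06688.

\bibitem{BBR} D. Bevan, R. Brignall and N. Ru\v{s}kuc, \emph{On cycles in monotone
grid classes of permutations}, arXiv preprint, 2024.

\bibitem{BRS} A. Bostan, K. Raschel and B. Salvy, \emph{Non-D-finite excursions in
the quarter plane}, J. Combin. Theory Ser. A \textbf{121} (2014), 45--63.

\bibitem{Br} S. Braunfeld, \emph{Decidability in geometric grid classes of
permutations}, arXiv preprint, 2023.

\bibitem{Bu} J.~R. B\"uchi, \emph{Weak second-order arithmetic and finite automata},
Z. Math. Logik Grundlagen Math. \textbf{6} (1960), 66--92.

\bibitem{Co} E. Cowan, \emph{Nonnesting permutations avoiding 123}, arXiv:2608.21680.

\bibitem{DR} V. Diekert and G. Rozenberg (eds.), \emph{The Book of Traces}, World
Scientific, 1995.

\bibitem{GP} S. Garrabrant and I. Pak, \emph{Permutation patterns are hard to count},
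Proc. 27th ACM--SIAM Symposium on Discrete Algorithms (2016), 923--936.

\bibitem{VW} V. Vatter and S. Waton, \emph{On partial well-order for monotone grid
classes of permutations}, Order \textbf{28} (2011), 193--199.

\bibitem{ZJ} P. Zinn-Justin, \emph{$q$-difference equations for two classes of pattern
avoiding permutations}, arXiv:2608.09078.

\end{thebibliography}

\end{document}
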